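\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prim}{\mathcal{P}}
\newcommand{\Dbl}{\mathcal{D}}
\newcommand{\Span}{\mathcal{S}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\It}{It}

\begin{document}

\title{Primitive Interval Functions are the\\ Primitive Recursive Bernoulli Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which real functions can be defined from the Escard\'o--Simpson
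universal property of the closed interval using finite products alone. These
\emph{primitive interval functions} are exactly the primitive recursive
functions $f:[0,1]^n\to[0,1]$ for which $f$ and $1-f$ are polynomially bounded;
equivalently, the primitive recursive functions that have a Bernoulli factory.
If truncated doubling is added, one obtains all primitive recursive functions
into $[0,1]$, and a single final doubling is enough. Thus one contractive
recursion scheme has the full strength of primitive recursion, although it has no
natural numbers and no tests. In particular, maximum, minimum and absolute value
are definable without doubling.
\end{abstract}

\section{Introduction}

Interval objects were proposed by Escard\'o and Simpson~\cite{ES01,ES25} to do
for the real interval what natural numbers objects do for the integers. The
interval is described by a universal property which makes sense in any category
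with finite products and does not presuppose the real numbers. For the integers,
the expressive power of the universal property is classical: it gives the
primitive recursive functions. For the interval, the corresponding class was
defined in~\cite{ES01} under the name of \emph{primitive interval functions}.
Escard\'o and Simpson observed that these functions are computable and that
truncated doubling is not one of them. Adjoining it gives the larger class of
\emph{$d$-primitive} functions.

This leaves the problem of saying which functions the two classes contain. The
analogous problem was solved in~\cite{ES14} for a much richer setting, in which
the interval and doubling are added to G\"odel's System~T, so that natural
numbers, sequences and higher types are available. The journal version of the
original paper~\cite{ES25} omits the first-order material, and as far as we know
neither first-order class has been identified.

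In this paper we identify both. The $d$-primitive functions are exactly the
primitive recursive functions $[0,1]^n\to[0,1]$ of computable analysis
(Theorem~\ref{thm:D}). Such a function is a primitive interval function exactly
when it approaches the values $0$ and $1$ no faster than a monomial does
(Theorem~\ref{thm:P}). This last condition comes from probability theory. It
describes the continuous $f$ for which coins of unknown biases $x_1,\dots,x_n$
can simulate a coin of bias $f(x_1,\dots,x_n)$~\cite{KO94,PS22}. A procedure for
doing so is called a \emph{Bernoulli factory}.

The formalism is very small. One starts from the endpoints and convex
combination, and has a single form of recursion: given $g$ and a tuple of
functions $F$, take the solution of the contractive equation
\[
h(x)=\tfrac12 g(x)+\tfrac12 h(F(x)).
\]
There are three obstacles to programming with it. First, the initial functions
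are polynomials and there is no case distinction. We obtain one from a functional
equation for $1/(1+|s|)$. Second, a computation that runs for $T$ steps is
multiplied by $2^{-T}$, so that only $k$ steps seem to be available for $k$ bits
of output. We recover the lost scale with a hierarchy of amplifiers, which invert
the Ackermann hierarchy. Third, without doubling these techniques only produce
values away from the endpoints. To reach the endpoints we run two coupled
recursions. One keeps an exact record of the amount still to be output, and the
other is steered by this record and produces the output.

We discuss the relation to Bernoulli factories and to other characterizations of
classes of real functions in the final section.

\section{Notation}

Let $I=[0,1]$ and $J=[0,\frac12]$. We write $\|\cdot\|$ for the supremum norm,
$t_+=\max(t,0)$ and $\clip(t)=\min(t_+,1)$. We use the maps $e,d:I\to I$ given by
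\[
e(x)=\tfrac14+\tfrac x2,\qquad d(x)=\clip(2x-\tfrac12).
\]
Thus $d$ is truncated doubling about the centre of $I$, and $d(e(x))=x$. For a
self-map $F$ we write $F^j$ for its $j$-th iterate. Polynomials always have
rational coefficients. The Bernstein basis of degree $N$ in $n$ variables is
\[
\beta_{N,j}(x)=\prod_{i\le n}\binom{N}{j_i}x_i^{j_i}(1-x_i)^{N-j_i},
\qquad j\in\{0,\dots,N\}^n .
\]

We need two standard facts about primitive recursive functions of natural
numbers~\cite{Min67,MR67,Ros84}. Each of them is computed by a counter machine
whose running time is bounded by a primitive recursive function. Each unary one
is eventually bounded by one of the functions
\[
E_0(k)=2k,\qquad E_{r+1}(k)=E_r^k(k).
\]

\subsection{Primitive recursive real functions}

\begin{definition}
A function $f:I^n\to\reals$ is \emph{primitive recursive} (PR) if there is a
primitive recursive sequence of polynomials $p_k$ with $\|f-p_k\|\le 2^{-k}$.
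Functions on $J^n$ are treated by rescaling.
\end{definition}

This is the usual notion; see~\cite{DMN21} for its agreement with the definition
by operators on Cauchy sequences. For $n=0$ it gives the primitive recursive
reals~\cite{Spe49}. A \emph{modulus} for $f$ is a function $m$ such that, for
$k\ge1$, $\|x-y\|\le2^{-m(k)}$ implies $|f(x)-f(y)|\le2^{-k}$. We always take
moduli to be nondecreasing with $m(k)\ge k$. The following criterion is well
known.

\begin{lemma}\label{lem:PR}
A function $f$ is PR iff it has a primitive recursive modulus and there is a
primitive recursive procedure that, given $k$ and a rational point $x$, returns a
rational within $2^{-k}$ of $f(x)$.
\end{lemma}

\begin{proof}
If $f$ is PR, both are obtained from the $p_k$, whose Lipschitz constants can be
bounded from their coefficients. Conversely, by Chebyshev's inequality
$\sum_j f(j/N)\beta_{N,j}$ is within $2^{-k}+2n\|f\|4^{m(k)}/N$ of $f$. Choose $N$
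accordingly and approximate the coefficients by rationals.
\end{proof}

Hence the PR functions are closed under sums, products, maxima, minima,
composition, and division by a PR function without zeros.

\subsection{Polynomially bounded functions}

A \emph{monomial} is a function $\mu(x)=\prod_i x_i^{a_i}(1-x_i)^{b_i}$ with
$a_i,b_i\in\mathbb N$.

\begin{definition}
A function $f:I^n\to I$ is \emph{polynomially bounded} if, whenever $f(z)>0$,
there are a monomial $\mu$ with $\mu(z)>0$ and a constant $c>0$ such that
$f\ge c\mu$ on all of $I^n$. It is \emph{admissible} if both $f$ and $1-f$ are
polynomially bounded.
\end{definition}

Whether $\mu(z)>0$ depends only on the open face of the cube containing $z$, that
is, on which coordinates of $z$ are $0$ and which are $1$. So finitely many pairs
$(\mu,c)$ suffice, and the definition is equivalent to that of Paes Leme and
Schneider~\cite{PS22}. They prove that $f:I^n\to I$ has a Bernoulli factory,
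terminating almost surely at every point of $I^n$, iff $f$ is continuous and
admissible. The case $n=1$ is due to Keane and O'Brien~\cite{KO94}. We use this
theorem only to interpret our result.

\section{Primitive Interval Functions}

In this section we recall the two classes of~\cite{ES01}, transported from
$[-1,1]$ to $I$ by the affine bijection, and prove the easy inclusions.

Given $g:I^n\to I$ and $F:I^n\to I^n$, there is exactly one bounded solution of
$h=\frac12g+\frac12h\circ F$, namely
\[
\It(g,F)=\sum_{j\ge0}2^{-j-1}\,g\circ F^j .
\]

\begin{definition}[Primitive interval functions]
The class $\Prim$ is the least family of functions $I^n\to I$, $n\ge0$, that
contains the constants $0$ and $1$, the projections and
\[
\mix(t,x,y)=(1-t)x+ty,
\]
and is closed under composition and under the following rule: if $g$ and all
components of $F$ are in the family, then so is $\It(g,F)$. The class $\Dbl$ of
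\emph{$d$-primitive} functions is defined in the same way, with $d$ as a further
initial function.
\end{definition}

The operation $\mix$ comes from the initiality of the interval, and $\It$ from its
iteration axiom.

\begin{example}\label{ex:basic}
We have $1-x=\mix(x,1,0)$ and $xy=\mix(x,0,y)$. Taking $g(x)=x$ and $F(x)=0$ gives
$x/2$, and hence $\frac12\in\Prim$. Taking $g(x,t)=t$ and $F(x,t)=(x,xt)$, and
evaluating at $t=1$, gives $\sum_j2^{-j-1}x^j=1/(2-x)$.
\end{example}

\begin{lemma}\label{lem:poly}
The class $\Prim$ is closed under rational convex combinations. It contains every
$\sum_jc_j\beta_{N,j}$ with rational $c_j\in I$, and every polynomial that maps
$I^n$ into $(0,1)$.
\end{lemma}

\begin{proof}
Let $g$ be the first projection and $F$ the cyclic shift. Evaluating $\It(g,F)$ at
a vector of bits gives any purely periodic binary expansion, and midpoints with
$0$ and $1$ add a prefix. So $\Prim$ contains all rationals in $I$, and the first
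claim follows. The second follows by induction on the degree in each variable,
from
\[
\sum_jc_j\beta_{N,j}(x)=\mix\Big(x,\ \sum_jc_j\beta_{N-1,j}(x),\
\sum_jc_{j+1}\beta_{N-1,j}(x)\Big).
\]
The coefficient of $\beta_{N,j}$ in $x^a$ is $\binom ja/\binom Na=(j/N)^a+O(1/N)$.
So the Bernstein coefficients of a fixed polynomial $p$ are rational and equal to
$p(j/N)+O(1/N)$, uniformly in $j$. If $p$ has values in $(0,1)$, they lie in $I$
for large $N$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
Every function in $\Dbl$ is PR. Every function in $\Prim$ is admissible.
\end{proposition}

\begin{proof}
For the first statement only $h=\It(g,F)$ needs attention. Let $m$ be a common
primitive recursive modulus for $g$ and $F$. Cutting the series after $k+1$ terms
shows that
\begin{equation}\label{eq:modulus}
k\mapsto m^{k+1}(k+1)
\end{equation}
is a modulus for $h$. To approximate $F^j(x)$ within $2^{-r}$ for rational $x$,
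put $M_j=r$ and $M_i=m(M_{i+1}+1)$ for $i<j$. Start with $x_0=x$ and compute a
rational $x_{i+1}\in I^n$ within $2^{-M_{i+1}-1}$ of $F(x_i)$. By induction
$\|x_i-F^i(x)\|\le2^{-M_i}$. So the partial sums of the series can be approximated
primitive recursively, and Lemma~\ref{lem:PR} applies.

For the second statement, each initial function and its complement is a sum of
monomials. Suppose that $f,g_1,\dots,g_r$ are admissible and $f(g(z))>0$. Then
$f\ge c\mu$ with $\mu(g(z))>0$. Each factor $g_i$ or $1-g_i$ of $\mu\circ g$ is
positive at $z$, and so dominates a positive multiple of a monomial that is
positive at $z$. Multiplying these bounds gives the required bound for $f\circ g$.
If $\It(g,F)(z)>0$, then some term $2^{-j-1}g\circ F^j$ is positive at $z$, and its
bound serves for the whole sum. Complements are treated in the same way.
\end{proof}

\section{The Linear Span}

In this section we show that doubling matters only at the endpoints. Let $\Span$
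consist of the rational linear combinations of members of $\Prim$ of a common
arity. Since $\Prim$ is closed under products, $\Span$ is an algebra containing
the polynomials. It is also closed under substitution of members of $\Prim$ for
variables.

\begin{lemma}[Rescaling]\label{lem:rescale}
If $u\in\Span$ has values in $(0,1)$, then $u\in\Prim$.
\end{lemma}

\begin{proof}
Say that a function has \emph{weight at most} $\varepsilon$ if it is a finite sum
$\sum c_iv_i$ with $v_i\in\Prim$, rational $c_i$ and $\sum|c_i|\le\varepsilon$.
Weight is subadditive and submultiplicative, and is not increased by substituting
members of $\Prim$. A polynomial $p$ with $\|p\|<M$, for rational $M$, has weight
at most $3M$, because $p=2M(\frac12+\frac p{2M})-M$ and Lemma~\ref{lem:poly}
applies to the bracket.

Let $\mathcal A$ consist of the functions which, for every $\varepsilon>0$, are
the sum of a polynomial and a function of weight at most $\varepsilon$. It is a
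rational vector space. It is also closed under products: in
\[
(p+r)(q+r')=pq+(pr'+qr+rr')
\]
the norms of the polynomials $p$ and $q$ stay bounded as $\varepsilon\to0$, so the
last bracket has weight $O(\varepsilon)$.

We prove $\Prim\subseteq\mathcal A$ by induction on definitions. The initial
functions are polynomials. If $f=p+r$ and $g_1,\dots,g_s\in\Prim\cap\mathcal A$,
then $f\circ g=p\circ g+r\circ g$, where $p\circ g\in\mathcal A$ and $r\circ g$
has small weight. If $h=\It(g,F)$, then
\[
h=\sum_{j<k}2^{-j-1}g\circ F^j+2^{-k}h\circ F^k .
\]
The finite sum is in $\mathcal A$ by the case of composition, and the last term
has weight at most $2^{-k}$.

Now let $u\in\Span\subseteq\mathcal A$ have values in $(0,1)$. By continuity they
lie in some $[\delta,1-\delta]$. Take a rational $\varepsilon\in(0,\delta)$ and
write $u$ as a polynomial plus $\sum c_iv_i$ with $\sum|c_i|\le\varepsilon$. For
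$c_i<0$ replace $c_iv_i$ by $c_i+|c_i|(1-v_i)$. This gives $u=p+\varepsilon v$ with
$p$ a polynomial and $v\in\Prim$. Then $0<p<1-\varepsilon$, so $u$ is a rational
convex combination of $p/(1-\varepsilon)\in\Prim$ and $v$.
\end{proof}

The next lemma supplies case distinctions. The map $\nu$ in its proof is the
reciprocal form of Newton's iteration for the sign function.

\begin{lemma}\label{lem:abs}
If $v\in\Span$ is everywhere positive, then $1/v\in\Span$. If $v\in\Span$, then
$|v|\in\Span$. Hence $\Span$ is closed under $\max$ and $\min$.
\end{lemma}

\begin{proof}
For reciprocals we may assume $0<v<1$. Choose $N$ so that $w=2(1-v)^N<1$. Then
$w\in\Prim$ by Lemma~\ref{lem:rescale}, and by Example~\ref{ex:basic}
\[
\frac1v=\frac{2}{2-w}\sum_{j<N}(1-v)^j\in\Span .
\]

For real $s$ put
\[
\varphi(s)=\frac1{1+|s|},\qquad \nu(s)=\frac{2s}{1+s^2},\qquad
u(s)=\frac{1-s^2}{1+s^2}.
\]
Then $|\nu|,|u|\le1$. Since $1+|\nu(s)|=(1+|s|)^2/(1+s^2)$, we have
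$\varphi(s)=\frac12+\frac12u(s)\varphi(\nu(s))$. Using this identity twice,
\begin{equation}\label{eq:phi}
\varphi(s)=\tfrac12P(s)+\tfrac12Q(s)\,\varphi(\nu(\nu(s))),\qquad
P=1+\tfrac12u,\quad Q=\tfrac12u\cdot(u\circ\nu).
\end{equation}
For $(x,y)\in I^2$ write $s=4x-2$ and $t=2y-1$, and define
\[
g(x,y)=\tfrac12+\tfrac14tP(s),\qquad
F(x,y)=\big(\tfrac12+\tfrac14\nu(\nu(s)),\ \tfrac12+\tfrac12tQ(s)\big).
\]
These three functions are rational with positive denominators, and have values in
$[\frac18,\frac78]$. So they belong to $\Prim$. By~\eqref{eq:phi} the function
$h(x,y)=\frac12+\frac14t\varphi(s)$ satisfies $h=\frac12g+\frac12h\circ F$, and so
$h\in\Prim$. Setting $y=1$ and using $|s|=1-(1-s^2)\varphi(s)$, we get that
$x\mapsto|x-\frac12|$ is in $\Span$. For general $v\in\Span$, take a rational
$M>2\|v\|$ and substitute $\frac12+v/M\in\Prim$ for $x$.
\end{proof}

\begin{proposition}[Elimination of doubling]\label{prop:elim}
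The class $\Dbl$ consists exactly of the members of $\Span$ with values in $I$.
If $f\in\Dbl$, then $e\circ f\in\Prim$ and $f=d\circ(e\circ f)$.
\end{proposition}

\begin{proof}
Put $\hat f(x)=e(f(d(x_1),\dots,d(x_n)))$. We show by induction that
$\hat f\in\Prim$ for $f\in\Dbl$. If $f$ is an initial function, then
$\hat f\in\Span$ by Lemma~\ref{lem:abs}. Its values lie in $[\frac14,\frac34]$, so
Lemma~\ref{lem:rescale} applies. Since $d\circ e$ is the identity and $e$ is
affine, we have $\widehat{f\circ g}=\hat f\circ\hat g$ and
$\widehat{\It(g,F)}=\It(\hat g,\hat F)$, where tuples are treated componentwise.
This completes the induction.

It follows that $e(f(x))=\hat f(e(x_1),\dots,e(x_n))$ is in $\Prim$, and so
$f\in\Span$. Conversely, if $u\in\Span$ has values in $I$, then
$e\circ u\in\Prim$ by Lemma~\ref{lem:rescale}, and $u=d\circ e\circ u\in\Dbl$.
\end{proof}

From now on we use freely that any $I$-valued function built from members of
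$\Dbl$ and rationals by arithmetic, $\max$ and $\min$, with positive denominators,
belongs to $\Dbl$.

\section{Primitive Recursion from Contractive Recursion}

We now show that $\Dbl$ contains all PR functions into $I$. We run a machine
inside a recursion, which returns its answer at a very small scale, and then
restore the scale.

\subsection{Amplifiers}

\begin{definition}[Amplifiers]
Define unary functions $\omega_\ell\in\Dbl$ by $\omega_0(s)=\min(8s,\frac12)$ and
$\omega_{\ell+1}=\It(\mathrm{id},\omega_\ell)$. Thus
\begin{equation}\label{eq:omega}
\omega_{\ell+1}(s)=\tfrac12s+\tfrac12\omega_{\ell+1}(\omega_\ell(s)).
\end{equation}
\end{definition}

By induction, each $\omega_\ell$ is nondecreasing, vanishes at $0$, and satisfies
$s\le\omega_\ell(s)\le\frac12$ on $J$. The iterates $\omega_\ell^j(s)$ therefore
increase with $j$, and
\begin{equation}\label{eq:tail}
\omega_{\ell+1}(s)\ge2^{-j}\omega_\ell^j(s)\qquad(s\in J,\ j\ge0).
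\end{equation}
We say that $\omega_\ell$ \emph{reaches} a function $A$ with positive integer
values if $\omega_\ell(2^{-A(k)})\ge2^{-k}$ for all sufficiently large $k$. It
then also reaches every such function that is eventually bounded by $A$.

\begin{lemma}[Growth]\label{lem:growth}
Every primitive recursive $A\ge1$ is reached by some $\omega_\ell$.
\end{lemma}

\begin{proof}
All arguments below are at least $1$. Taking $j=k-1$ in~\eqref{eq:tail} gives
$\omega_1(4^{-k})\ge2^{-k}$ for $k\ge2$. So $\omega_1$ reaches $E_0$.

Let $B$ be nondecreasing with $B(k)\ge2k$, and put
$B^*(k)=B^{\lceil k/2\rceil}(k)$, which has the same two properties. Suppose that
$\omega_\ell(2^{-B(k)})\ge2^{-k}$ for $k\ge k_0$. By induction on $j$,
$\omega_\ell^j(2^{-B^j(k_0)})\ge2^{-k_0}$. With $j=k-k_0$ in~\eqref{eq:tail} we get
\[
\omega_{\ell+1}\big(2^{-B^{k-k_0}(k_0)}\big)\ge2^{-k}.
\]
For large $k$ we have
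$B^{k-k_0-\lceil k/2\rceil}(k_0)\ge2^{k-k_0-\lceil k/2\rceil}\ge k$, and hence
$B^{k-k_0}(k_0)\ge B^*(k)$. So $\omega_{\ell+1}$ reaches $B^*$, and consequently
$\omega_{\ell+2}$ reaches $(B^*)^*$. For $k\ge3$,
\[
(B^*)^*(k)\ge B^*(B^*(k))\ge B^*(2k)\ge B^k(k).
\]
It follows by induction that $\omega_{2r+1}$ reaches $E_r$.
\end{proof}

An amplifier can carry a second number along with it, without distortion.

\begin{lemma}[Restoring the scale]\label{lem:restore}
For every primitive recursive $A\ge1$ there are $k_0$ and a ternary $R\in\Dbl$
such that
\[
R(\sigma y,\sigma,2^{-k})=2^{-k-1}y
\]
whenever $k\ge k_0$, $y\in I$ and $2^{-A(k)}\le\sigma\le\frac12$.
\end{lemma}

\begin{proof}
Define binary functions in $\Dbl$ by $W_0(a,s)=\clip(a/\max(\frac18,2s))$ and
\[
W_{\ell+1}(a,s)=\tfrac12a+\tfrac12W_{\ell+1}\big(W_\ell(a,s),\omega_\ell(s)\big).
\]
By induction on $\ell$, summing the series, $W_\ell(sy,s)=\omega_\ell(s)y$ for
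$s\in J$ and $y\in I$.

Let $\chi(t)=(2t-1)_+$, and let $K=\It(g,F)$ for
\[
g(a,s,t)=\chi(t)a,\qquad F(a,s,t)=\big(W_0(a,s),\ \omega_0(s),\ \min(2t,1)\big).
\]
Start from $(sy,s,2^{-k})$ with $2^{-k}\le s\le\frac12$. At times $j<k$ we have
$\chi(t)=0$. At times $j\ge k$ the state is $(\frac y2,\frac12,1)$. Hence
$K(sy,s,2^{-k})=2^{-k-1}y$. Now choose $\ell$ so that $\omega_\ell$ reaches $A$,
and put $R(a,s,t)=K(W_\ell(a,s),\omega_\ell(s),t)$.
\end{proof}

\subsection{Running a machine}

The simulation of machines by piecewise affine maps is a standard technique; see,
for example,~\cite{KCG94}. We add a few registers that hold real numbers.

\begin{lemma}\label{lem:machine}
Let $(y_k)$ be a primitive recursive sequence of polynomials mapping $I^n$ into
$I$. There are $U,V\in\Dbl$, a primitive recursive $A$ and numbers
$\sigma_k\in[2^{-A(k)},\frac12]$ such that, for all $k$ and $x$,
\[
U(x,2^{-k})=\sigma_ky_k(x),\qquad V(x,2^{-k})=\sigma_k .
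\]
\end{lemma}

\begin{proof}
Write $y_k=(P^+-P^-)/D$, where $D$ is a positive integer and $P^+,P^-$ are sums,
with repetitions, of products of variables. Let $2^m$ be at least $D$ plus the
total number of summands. Take real registers $r,u^+,u^-,w$, initially $0$, and
the commands
\[
r:=1,\quad r:=r/2,\quad r:=rx_i,\quad u^{\pm}:=u^{\pm}+r,\quad w:=w+r .
\]
For each summand we set $r$ to $1$, halve it $m$ times, multiply it by the
appropriate variables and add it to $u^+$ or $u^-$. In the same way we add
$2^{-m}$ to $w$ exactly $D$ times. All registers stay in $I$, and at the end
\[
w=2^{-m}D,\qquad u^+-u^-=w\,y_k(x).
\]
This word of commands is a primitive recursive function of $k$. So there is one
counter machine which, on input $k$, issues these commands, at most one per step,
and halts at a time $T_k\ge1$ bounded by a primitive recursive function of $k$.
Note that $m\le T_k$.

Represent a configuration by a point of a cube. There are coordinates for $x$ and
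for the four registers. A counter with value $c$ is a coordinate $t=2^{-c}$.
Increment is $t/2$, decrement is $\min(2t,1)$, and $\chi(t)=(2t-1)_+$ is $1$ if
$c=0$ and $0$ otherwise. Each instruction $i$ has a coordinate $q_i$, equal to $1$
if it is the current instruction and to $0$ otherwise. For each coordinate, the
new value prescribed by instruction $i$ is then given by some $\theta_i\in\Span$;
for the control coordinates this is $0$, $1$, $\chi(t)$ or $1-\chi(t)$. The halting
instruction changes nothing. Updating each coordinate to
$\clip(\sum_iq_i\theta_i)$ defines a map $F$, with components in $\Dbl$, that
performs one step of the machine.

Let $U$ and $V$ be $\It(q_{\rm halt}\clip(u^+-u^-),F)$ and $\It(q_{\rm halt}w,F)$,
evaluated at the initial configuration with input coordinate $t$ and parameters
$x$. For $t=2^{-k}$ the terms of index $j<T_k$ vanish and the state is constant
from then on. So the claim holds with $\sigma_k=2^{-T_k}2^{-m}D$, and
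$2^{-2T_k}\le\sigma_k\le\frac12$.
\end{proof}

\begin{theorem}[Characterization with doubling]\label{thm:D}
The class $\Span$ consists exactly of the PR functions. Consequently, the
$d$-primitive functions are exactly the PR functions $I^n\to I$, and every PR
function with values in $(0,1)$ belongs to $\Prim$.
\end{theorem}

\begin{proof}
The members of $\Span$ are PR by Proposition~\ref{prop:sound}. Let $f$ be PR, and
choose a primitive recursive sequence of polynomials with
$\|f-p_k\|\le4^{-k-1}$. The polynomials
\[
y_k=\tfrac12+4^k(p_{k+1}-p_k)
\]
have values in $I$. Take $U,V,A$ from Lemma~\ref{lem:machine} and $R,k_0$ from
Lemma~\ref{lem:restore}. The function $g(x,t)=R(U(x,t),V(x,t),t)$ is in $\Dbl$,
and $g(x,2^{-k})=2^{-k-1}y_k(x)$ for $k\ge k_0$. With $F(x,t)=(x,t/2)$ we obtain
\[
\It(g,F)(x,2^{-k_0})=2^{k_0-2}\sum_{k\ge k_0}4^{-k}y_k(x)
=2^{k_0-2}\Big(\tfrac23\,4^{-k_0}+f(x)-p_{k_0}(x)\Big).
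\]
The left side is in $\Dbl\subseteq\Span$, so $f\in\Span$. The remaining claims
follow from Proposition~\ref{prop:elim} and Lemma~\ref{lem:rescale}.
\end{proof}

\section{Reaching the Endpoints}

Without doubling, we can so far compute $e\circ f$ for a PR function $f$, but we
cannot decode it. In this section we show that $e\circ f$ can nevertheless be used
to steer a lower bound for $f$ up to $f$ itself. We first treat functions that
avoid the value $1$.

\subsection{Functions with zeros}

\begin{lemma}[Multiplication]\label{lem:mult}
Let $a\in\Prim$ and let $\varphi$ be PR, with $\varphi>0$ and $a\varphi<1$
everywhere. Then $a\varphi\in\Prim$.
\end{lemma}

\begin{proof}
The functions $\tau_N=\sum_{j<N}(1-a)^j\ge1$ increase pointwise to $1/a$, read as
$\infty$ where $a=0$. Since $1/a>\varphi$, compactness gives an $N$ with
$\tau_N>\varphi$ everywhere. Then $\varphi/\tau_N\in\Prim$ by
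Theorem~\ref{thm:D}, and $a\varphi=(1-(1-a)^N)\cdot(\varphi/\tau_N)$.
\end{proof}

For instance, $\min(b,\frac12)=b/\max(1,2b)$ is in $\Prim$.

\begin{definition}
A PR function $G:J^2\to J$ is \emph{safe} if $G(a,f)\in\Prim$ for every
$J$-valued $a\in\Prim$ and every $J$-valued PR function $f$ of the same arity.
\end{definition}

In the next lemma, $y$ is the amount that remains to be output. Updating such a
remainder is the method of Keane and O'Brien~\cite{KO94}. Here the remainder is a
single coordinate of the state, and the same update is used at every step.

\begin{lemma}[Tracking]\label{lem:track}
Let $G$ and $H$ be safe, and let $X\subseteq J^2$ satisfy
\[
(b,y)\in X\quad\Longrightarrow\quad\big(H(b,y),\ 2y-G(b,y)\big)\in X .
\]
If $a\in\Prim$, $f$ is PR and $(a(x),f(x))\in X$ for all $x$, then $f\in\Prim$.
\end{lemma}

\begin{proof}
For $(b,z)\in I^2$ put $\bar b=\min(b,\frac12)$ and $\eta=d(z)/2$, and define
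\[
g=G(\bar b,\eta),\qquad F=\big(H(\bar b,\eta),\ e(\clip(4\eta-2g))\big).
\]
The functions $g$ and $F_1$ are in $\Prim$ by safety. The function $F_2$ is PR
with values in $[\frac14,\frac34]$, so it is in $\Prim$ by Theorem~\ref{thm:D}.

Code a point $(b,y)\in X$ by $(b,e(2y))$. On this code $g$ takes the value
$G(b,y)$, and $F$ returns the code of $(H(b,y),2y-G(b,y))$. Along the resulting
orbit $(b_j,y_j)$ in $X$ we have $y_j=\frac12G(b_j,y_j)+\frac12y_{j+1}$, and the
$y_j$ are bounded. Hence $\It(g,F)(b,e(2y))=y$. It follows that
$f=\It(g,F)(a,e(2f))$, and $e(2f)\in\Prim$ by Theorem~\ref{thm:D}.
\end{proof}

\begin{lemma}[Steering]\label{lem:steer}
Let $a\in\Prim$ have values in $J$, and let $f$ be PR with
$a\le f\le\omega_\ell(a)$ for some $\ell$. Then $f\in\Prim$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, for all arities at once, and apply
Lemma~\ref{lem:track} in both cases.

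For $\ell=0$ let $X=\{(b,y)\in J^2: b\le y\le8b\}$. For $(b,y)\in J^2$ put
\[
\tilde y=\max(b,y),\qquad \rho=\min(1,256\,b^2/\tilde y),\qquad
G=\rho\tilde y,\qquad H=(2-\rho)b,
\]
with $\rho=0$ at the origin. The function $\rho$ is Lipschitz and is computed
rationally at rational points, so it is PR. Clearly $G\in J$. Also $H\in J$,
because $\rho<1$ forces $b<\frac14$. Thus $H$ is safe by Lemma~\ref{lem:mult}. We
have $G=b^2\min(\tilde y/b^2,256)$, where the second factor is identically $256$
for $b\le\frac1{256}$. This factor is therefore positive and PR, and $G$ is safe
too.

On $X$ the update is $(b,y)\mapsto(2-\rho)(b,y)$, so it preserves the inequalities
$b\le y\le8b$. The origin and the points with $\rho=1$ are fixed. At any other
point $y>256\,b^2\ge4y^2$, so $y<\frac14$ and the new point is in $J^2$. Hence $X$
is invariant.

For the step from $\ell$ to $\ell+1$ let
$X=\{(b,y)\in J^2:b\le y\le\omega_{\ell+1}(b)\}$, and put
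\[
G(b,y)=b,\qquad H(b,y)=\min\big(\max(2y-b,b),\ \omega_\ell(b)\big).
\]
The function $G$ is trivially safe. The function $H$ is PR and satisfies
$b\le H\le\omega_\ell(b)$, so it is safe by the inductive hypothesis. Let
$(b,y)\in X$, $y'=2y-b$ and $b'=H(b,y)$. By~\eqref{eq:omega},
\[
b\le y'\le2\omega_{\ell+1}(b)-b=\omega_{\ell+1}(\omega_\ell(b))\le\tfrac12 ,
\]
and so $b'=\min(y',\omega_\ell(b))$. If $b'=y'$, then $(b',y')\in X$ because
$\omega_{\ell+1}(b')\ge b'$. Otherwise $b'=\omega_\ell(b)$, and the display gives
$b'\le y'\le\omega_{\ell+1}(b')$. Hence $X$ is invariant.
\end{proof}

\begin{proposition}\label{prop:oneside}
Let $a\in\Prim$ and let $f$ be PR. Suppose that $a\le f<1$ everywhere and that
$f$ vanishes wherever $a$ does. Then $f\in\Prim$.
\end{proposition}

\begin{proof}
We first find a nondecreasing primitive recursive $A$ such that, for $k\ge1$,
\begin{equation}\label{eq:loj}
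f(x)>2^{-k}\quad\Longrightarrow\quad a(x)\ge2^{-A(k)} .
\end{equation}
Let $m$ be a primitive recursive modulus for $f$, and put $\delta=2^{-m(k)}$.
Obtain $z$ from $x$ by rounding each coordinate below $\delta$ to $0$ and each
coordinate above $1-\delta$ to $1$. If $f(x)>2^{-k}$, then $f(z)>0$ and so
$a(z)>0$. By Proposition~\ref{prop:sound}, $a\ge c\mu$ with $\mu(z)>0$, where
$(\mu,c)$ comes from a fixed finite list. Each factor $x_i$ or $1-x_i$ of $\mu(x)$
is at least $\delta$. So $a(x)\ge c\,\delta^{\deg\mu}$, and~\eqref{eq:loj} holds
with $A(k)=C(m(k)+1)$ for a suitable integer $C$.

Put $A'(i)=A(i+1)+i$. By Lemma~\ref{lem:growth} there are $\ell$ and $r\ge1$ with
$\omega_\ell(2^{-A'(i)})\ge2^{-i}$ for all $i\ge r$. If
$2^{-k-1}<f(x)\le2^{-k}$ with $k\ge0$, then
$2^{-r}a(x)\ge2^{-A(k+1)-r}\ge2^{-A'(k+r)}$, and therefore
\[
\omega_\ell(2^{-r}a(x))\ge2^{-k-r}\ge2^{-r}f(x).
\]
The inequality between the outer terms is trivial where $f(x)=0$. By
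Lemma~\ref{lem:steer}, $2^{-r}f\in\Prim$. Now apply Lemma~\ref{lem:mult} with the
constant $\varphi=2^r$.
\end{proof}

\subsection{The general case}

To separate the two endpoints we need a polynomial that lies below $f$ near its
zeros and above $f$ near its ones. This is a variant of the main lemma
of~\cite{PS22}; we include a short proof.

\begin{lemma}\label{lem:guide}
Let $f:I^n\to I$ be continuous and admissible. There is a polynomial $v\in\Prim$
such that
\begin{enumerate}
\item $v(x)=0$ iff $f(x)=0$, and $v(x)=1$ iff $f(x)=1$;
\item $v\le f$ where $f\le\frac13$, and $v\ge f$ where $f\ge\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bernstein's theorem there is $v_0=\sum_jc_j\beta_{N,j}$ with $N\ge2$, rational
$c_j\in I$ and $\|v_0-f\|\le\frac1{12}$. We can arrange that $c_j=0$ iff
$f(j/N)=0$, and $c_j=1$ iff $f(j/N)=1$.

If $c_j>0$, then $f\ge c\mu$ for a monomial with $\mu(j/N)>0$. Each factor $x_i$
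or $1-x_i$ of $\mu$ also occurs in $\beta_{N,j}$, so $\mu$ divides a power of
$\beta_{N,j}$. As there are finitely many $j$, it follows that $v_0^m\le Cf$ for
some $m$ and $C$. Conversely, suppose $f(x)>0$. Then $f$ is positive on the whole
open face containing $x$. This face contains a grid point $j/N$, and
$\beta_{N,j}(x)>0$, so $v_0(x)>0$. The same arguments apply to $1-v_0$ and $1-f$,
and we may use the same $m$ and $C$. In particular $v_0$ satisfies (1).

Let $\pi_M(t)=\sum_{i>M}\binom{2M+1}{i}t^i(1-t)^{2M+1-i}$, and put
$v=\pi_M\circ v_0$. This is in $\Prim$ by Lemma~\ref{lem:poly}, and it still
satisfies (1). For $t\le\frac12$ we have $\pi_M(t)\le(4t(1-t))^M$. Where
$f\le\frac13$ we have $v_0\le\frac5{12}$, and hence, for $M\ge m$,
\[
v\le(\tfrac{35}{36})^{M-m}(4v_0)^m\le(\tfrac{35}{36})^{M-m}4^mC\,f .
\]
This is at most $f$ when $M$ is large. The other half of (2) follows in the same
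way from $\pi_M(1-t)=1-\pi_M(t)$.
\end{proof}

\begin{theorem}[Characterization of primitive interval functions]\label{thm:P}
For $f:I^n\to I$ the following are equivalent.
\begin{enumerate}
\item $f$ is a primitive interval function.
\item $f$ is PR, and both $f$ and $1-f$ are polynomially bounded.
\item $f$ is PR and has a Bernoulli factory.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is the theorem of~\cite{PS22}, and (1) implies (2)
by Proposition~\ref{prop:sound}. Assume (2), and take $v$ from
Lemma~\ref{lem:guide}. By compactness there is a rational $\delta>0$ such that
$1-v\ge\delta$ where $f\le\frac23$, and $v\ge\delta$ where $f\ge\frac13$. Define
the PR functions
\[
f_0=\frac{(f-v)_+}{\max(1-v,\delta)}+v^2(1-v),\qquad
f_1=\frac{(v-f)_+}{\max(v,\delta)}+v(1-v)^2 .
\]
Where $f>v$ we have $f<\frac23$, so the first fraction equals
$(f-v)/(1-v)\le f$. Thus
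\[
v^2(1-v)\le f_0\le\tfrac23+\tfrac4{27}<1 .
\]
Where $v^2(1-v)$ vanishes we have $f=v$, and so $f_0=0$. Since
$v^2(1-v)\in\Prim$, Proposition~\ref{prop:oneside} gives $f_0\in\Prim$. By
symmetry $f_1\in\Prim$. Finally,
\[
\mix(v,f_0,1-f_1)=(1-v)f_0+v-vf_1=v+(f-v)_+-(v-f)_+=f .\qedhere
\]
\end{proof}

\section{Examples and Consequences}

Definability can now be decided by elementary estimates.

\begin{example}
The function $\min(x,y)$ is at least $xy$, and its complement is at least each of
$1-x$ and $1-y$. So $\min\in\Prim$, and dually $\max\in\Prim$. Absolute value on
$[-1,1]$ corresponds to $\max(x,1-x)$ on $I$, so it is also a primitive interval
function. So is $x^q$ for every rational $q>0$.
\end{example}

\begin{example}
The function $\exp(-1/x)$, extended by $0$ at $0$, is smooth and PR, and it takes
an endpoint value only at $x=0$. It belongs to $\Dbl$. It does not belong to
$\Prim$, since it decays faster than every monomial.
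\end{example}

The case $n=0$ of Theorem~\ref{thm:P} identifies the definable points.

\begin{corollary}
The constants in $\Prim$, and those in $\Dbl$, are exactly the primitive
recursive reals in $I$.
\end{corollary}

By Proposition~\ref{prop:elim}, one use of doubling is always enough. The number
of nested recursions cannot be bounded in the same way.

\begin{corollary}
For every $r$ there is a primitive interval function that cannot be defined, even
using $d$, with at most $r$ nested applications of $\It$. Hence neither $\Prim$
nor $\Dbl$ is generated under composition by finitely many functions.
\end{corollary}

\begin{proof}
A function defined with nesting depth at most $r$ has a modulus $E_r^c$ for some
$c\ge1$. For $r=0$ this holds because the function is Lipschitz. The property is
preserved by composition. An application of $\It$ turns $E_r^c$,
by~\eqref{eq:modulus}, into
\[
E_r^{c(k+1)}(k+1)\le E_{r+1}(2ck)\le E_{r+1}^{c+2}(k).
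\]
Choose $\ell$ so that $\omega_\ell$ reaches $k\mapsto E_{r+1}(k+1)$. If
$\omega_\ell$ had modulus $E_r^c$, then $\omega_\ell(0)=0$ would give
$\omega_\ell(2^{-E_{r+1}(k+1)})\le2^{-k-1}$ for all $k\ge c$, a contradiction.
Since $\omega_\ell=d\circ(e\circ\omega_\ell)$, the function
$e\circ\omega_\ell\in\Prim$ has no definition of depth $r$.
\end{proof}

\section{Conclusions and related work}

We have characterized the functions definable from an interval object and finite
products, with and without doubling. The analogy with primitive recursion that
motivated the definition in~\cite{ES01} turns out to be exact, apart from one
restriction at the endpoints. The main tools were the amplifiers $\omega_\ell$,
which were used both to recover the results of long computations and to steer
functions near their zeros.

The closest earlier result is the definability theorem of Escard\'o and
Simpson~\cite{ES14} for System~T with an interval type. In that setting, discrete
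computation is provided by the ambient type theory, and an infinite midpoint can
be applied to any definable sequence. In ours, a sequence has to be an orbit of a
continuous map of a finite-dimensional cube, and all discrete computation has to
be obtained from the interval itself.

The connection with Bernoulli factories has a simple operational reading. To
simulate $\mix(t,x,y)$, toss the $t$-coin and then one of the other two. To
simulate $\It(g,F)$, toss a fair coin, and either answer with $g$ or start again
with the coins $F(x)$. The constructions of Keane and O'Brien~\cite{KO94}, of Nacu
and Peres~\cite{NP05}, and of Paes Leme and Schneider~\cite{PS22} use a new
polynomial, or a new sample size, at each stage. We took from this literature the
boundary condition, the method of remainders and the idea of
Lemma~\ref{lem:guide}. Lemma~\ref{lem:mult} is an analogue of the factory for
multiplication by a constant studied in~\cite{NP05}. Theorem~\ref{thm:P} adds
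that, for primitive recursive functions, the infinite family of stages can be
replaced by a finite expression in these two combinators.

There is a large literature on machine-independent descriptions of classes of real
functions; see Bournez, Gomaa and Hainry~\cite{BGH16}. Recent work of
Bournez~\cite{Bou26} gives dynamical characterizations of primitive recursion in
terms of neural networks and polynomial differential equations. Our algebra is of
a different kind: all its values lie in a compact interval, and its only recursion
is a fixed-point equation with contraction factor $\frac12$.

Our results concern which functions are definable on the standard interval. They
do not say which equations between definitions follow from the axioms of an
interval object. It would also be interesting to match the nesting depth of $\It$
precisely with the levels of the Grzegorczyk hierarchy.

\end{document}
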